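\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\indet}{indet}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\mean}{mean}

\title{Extension of $k$-regulous functions\\ with a linear bound on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $k$-regulous function of degree $e$ on a non-singular real affine variety of degree $D$ has a $k$-regulous extension of degree at most $(k+1)e+(3k+2)D$, with no new points of indeterminacy. For every $k$ the bound has the optimal order, and for $k=0$ the coefficient of $e$ is optimal too. The same extension attains the best possible H\"older and Sobolev regularity up to order $k+1$.
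\end{abstract}

\section{Introduction}
Throughout, $X$ is a non-empty proper Zariski closed subset of $\R^n$ which is non-singular, meaning that all the localisations $\PP(X)_x$ of its coordinate ring are regular (see \cite{RAG}). Its irreducible components are disjoint and may have different dimensions. For a rational function $f$ on $X$ we write $\indet(f)$ for the set of points of $X$ at which $f$ is not regular. Let $k\geq0$ be an integer. A function on $X$ is \emph{$k$-regulous} if it is of class $\CC^k$ and agrees with a rational function on a Zariski open dense set. Such functions form a ring $\RR^k(X)$. The same definitions apply to $\R^n$; see \cite{FHMM}.

By $\deg X$ we mean the sum of the degrees of the complexifications of the components of $X$. The \emph{degree} $\deg f$ of a rational function is the sum, over these complexifications, of the degrees of the closures of the level sets $\{f=\tau\}$ for generic $\tau\in\C$. On $\R^n$ this is the usual notion: $\deg\frac PQ=\max(\deg P,\deg Q)$ for coprime $P$ and $Q$. Our main result is the following:

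\begin{thm}\label{main_thm}
Let $f\in\RR^k(X)$, and set $D:=\deg X$ and $e:=\deg f$. Then $f$ has an extension $F\in\RR^k(\R^n)$ with
\begin{equation}\label{eq_main}
    \deg F\leq (k+1)e+(3k+2)D\qquad\text{and}\qquad \indet(F)=\indet(f).
\end{equation}
\end{thm}

The bound involves neither $n$ nor $\dim X$. If $f$ is a quotient of two polynomials of degree at most $d$, then $e\leq Dd$ by B\'ezout's theorem, so $\deg F\leq (k+1)D(d+3)$. Both forms of the bound are optimal up to a factor depending only on $k$:

\begin{thm}\label{lower_thm}
Let $D\geq2$, $e\geq 0$ and $d\geq1$.
\begin{enumerate}
    \item There is a regular function of degree $e$ on a non-singular variety of degree $D$, all of whose continuous rational extensions have degree at least $e+D-1$.
    \item On some irreducible non-singular surface of degree $D$ there is a regular function, equal to a quotient of two polynomials of degree $d$, all of whose continuous rational extensions have degree at least $(D-1)d$.
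\end{enumerate}
\end{thm}

For $k=0$ the best bound thus lies between $e+D-1$ and $e+2D$. For $k\geq1$ we do not know whether the coefficient $k+1$ of $e$ can be lowered.

The extension is given by a formula which makes no reference to the smoothness of $f$. This leads to a more precise, local statement. In it, a rational function is said to belong to a class near a point if it agrees there with a function of that class outside its indeterminacy set.

\begin{thm}\label{local_thm}
Let $f$ be a rational function of degree $e$ on $X$, and let $D:=\deg X$. Assume that $k$ is odd, or that $\indet(f)$ has codimension at least two in each component of $X$. Then there is a rational function $F$ on $\R^n$ which satisfies \eqref{eq_main}, equals $f$ on $X\setminus\indet(f)$, and has the following properties near every $x_0\in X$, where $c$ is the codimension of $X$ at $x_0$:
\begin{enumerate}
    \item for $0\leq j\leq k$ and $0<\gamma\leq1$, $F$ is of class $\CC^j$ (resp.\ $\CC^{j,\gamma}$) if and only if $f$ is;
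    \item for $1\leq j\leq k+1$ and $1<p<\infty$ with $jp>c$, $F$ lies in the Sobolev space $W^{j,p}$ if and only if $f$ lies in the Besov space $B^{j-c/p}_{p,p}$.
\end{enumerate}
\end{thm}

The gain of $c/p$ derivatives is the largest that the classical trace theorem allows for any extension, rational or not.

The existence of a $k$-regulous extension was established in three steps:
\begin{enumerate}
    \item for $k=0$ by Koll\'ar and Nowak \cite{KN}, whose extension also has no new points of indeterminacy;
    \item for $\dim X=2$ by Banecki \cite{Ban2}, using resolution of singularities;
    \item in general by Banecki \cite{Ban}, who builds local extensions with the help of \cite{BanRR} and glues them by the regulous Nullstellensatz.
\end{enumerate}
More recently, extension theorems have been proved for two larger classes: Zariski-constructible $\CC^k$ functions \cite{CMS} and piecewise-regular functions \cite{Bil}. These results are qualitative, and we know of no bound for the degree of a $k$-regulous extension in the literature.

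Our proof does not rely on these theorems. We cut $X$ by a linear space through a point $y\in\R^n$, interpolate the values of $f$ at the complex intersection points, and average over all such linear spaces. The weight in the average is essentially a power of the Chow form of the polar divisor of $f$. It clears all denominators at once, so averaging does not raise the degree. A differential operator makes the different interpolants agree to order $k$ along $X$.

Several ingredients are borrowed. Generic linear projections also underlie \cite{Ban,BanRR}, and their use for degree bounds is classical \cite{Mum}. The interpolation weights resemble those of Shepard \cite{She}. The differential operator comes from an Euler-like vector field in the sense of \cite{BLM}. The passage from local polynomial approximation to smoothness follows the usual treatment of Whitney's extension, as in \cite{JW}.

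\section{Proofs}
We write $\lesssim$ for an inequality up to a constant factor, $\BB(u,r)$ for a ball, and $\mean$ for the average with respect to Lebesgue measure. We begin with an elementary lemma.

\begin{lem}\label{lem_norms}
Let $\VV$ be a finite-dimensional space of real analytic germs at $0\in\R^m$, and let $L\geq1$. There is an integer $N$ such that the quantity
\begin{equation*}
    |g|_{u,r}:=\sum_{|\beta|\leq N}r^{|\beta|}|\partial^\beta g(u)|
\end{equation*}
satisfies
\begin{equation*}
    r^{|\alpha|}|\partial^\alpha g(v)|\lesssim |g|_{u,r}\lesssim\mean_{\BB(v,r/L)}|g|
\end{equation*}
for all $g\in\VV$, all $\alpha$, all sufficiently small $|u|$ and $r>0$, and all $v$ with $|v-u|\leq Lr$. The constants depend only on $\VV$, $L$ and $\alpha$.
\begin{proof}
Fix a norm on $\VV$, and choose $N$ so that taking the $N$-jet at $0$ is injective on $\VV$. It is then uniformly injective at nearby points, so $r^N\|g\|\lesssim|g|_{u,r}$. On the ball $|w|\leq L+1$, the function $w\mapsto g(u+rw)$ differs from its Taylor polynomial of degree $N$ by $O(r^{N+1}\|g\|)=O(r|g|_{u,r})$, and the same bound holds for each derivative of the difference. For the Taylor polynomial both inequalities follow from the equivalence of norms on polynomials of degree at most $N$. For small $r$ the error is absorbed.
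\end{proof}
\end{lem}

From now on $f$, $k$, $e$ and $D$ are as in Theorem \ref{local_thm}. Let $\omega=(\omega_1,\dots,\omega_n)\in\R^{n\times n}$ be a variable $n$-tuple of linear forms, and let $y$ be a variable point of $\R^n$. Near a point of $X$, we denote by $\I$ the ideal of analytic functions of $y$, or of $(\omega,y)$, which vanish for $y\in X$. Since $X$ is a manifold, $\I^j$ consists of the functions vanishing to order $j$ for $y\in X$.

The next proposition provides a family of local extensions $\frac{A}{RB}$ of $f$, whose numerators and denominators depend polynomially on $\omega$.

\begin{prop}\label{alg_prop}
There exist $A,B,C,R\in\R[\omega,y]$ and $V\in\R[\omega,y]^n$, whose degrees in $y$ are at most $e+D-1$, $D-1$, $D$, $e$ and $2D-1$ respectively, with the following properties.
\begin{enumerate}
    \item $R^{k+1}\geq0$ everywhere.
    \item If $y\notin X$, then $R(\omega,y)C(\omega,y)\neq0$ for generic $\omega$.
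    \item Let $x_0\in X$, and write $f=\varphi/\psi$ with $\varphi,\psi$ coprime in $\PP(X)_{x_0}$. There are a closed ball $\Omega\subset\R^{n\times n}$, a neighbourhood $U$ of $x_0$ in $\R^n$ and an analytic mapping $\rho:\Omega\times U\to X$, with $\rho(\omega,y)=y$ for $y\in X$, such that on $\Omega\times U$
    \begin{equation*}
        R=\varepsilon\cdot(\psi\circ\rho),\qquad
        \frac{A}{RB}=a\cdot(f\circ\rho)+b,\qquad
        V\equiv B^2(y-\rho)\pmod{\I^2}.
    \end{equation*}
    Here $\varepsilon,a,b$ are analytic, $\varepsilon$ and $B$ have no zeros, and $a-1,\,b,\,C\in\I$. Moreover, for some $\eta>0$ and all $y\in U$, the set $\rho(\Omega\times\{y\})$ contains a ball of $X$ of radius $\eta\dist(y,X)$.
\end{enumerate}
\begin{proof}
\emph{The denominator.} Let $Y\subset\C^n$ be the complexification of a component of $X$. Let $m<n$ be its dimension, $e_Y$ its contribution to $e$, and $Z\subsetneq Y$ the set where $f$ is not regular. Set $\pi:=(\omega_1,\dots,\omega_m)$. Call $\pi$ \emph{admissible} if its kernel and $Y$ have no common point at infinity. This is a non-empty Zariski open condition. For admissible $\pi$, a generic fibre of $\pi\vert_Y$ has $\deg Y$ points, and
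\begin{equation}\label{eq_proper}
    |x|\lesssim1+|\pi x|\quad\text{for }x\in Y,
\end{equation}
locally uniformly in $\pi$. Symmetric functions of the fibre are rational in $(\pi,z)$ and defined over $\R$, so we can write in lowest terms
\begin{equation}\label{eq_char}
    \prod_{x\in Y,\ \pi x=z}(\tau-f(x))=\frac{H(\pi,z,\tau)}{\theta(\pi)R_Y(\pi,z)},
\end{equation}
where $H,\theta,R_Y$ are real polynomials and $R_Y$ has no non-constant factor independent of $z$. For $m=0$ we take $R_Y=1$.

If $\pi$ is admissible and the fibre over $z$ avoids $Z$, then the coefficients of \eqref{eq_char} are bounded in a complex neighbourhood of $(\pi,z)$. Therefore
\begin{equation}\label{eq_zeros}
    R_Y(\pi,z)\neq0\quad\text{if $\pi$ is admissible and }z\notin\pi(Z).
\end{equation}

Fix a generic $\pi$. The coefficients of $H$ with respect to $\tau$ have no common factor in $\C[z]$. So for generic $\tau$, no component of the divisor of $H(\pi,\cdot,\tau)$ lies in the proper algebraic subset of $\C^m$ over which $\pi\vert_Y$ is branched or $f$ is not regular. Outside that subset, by \eqref{eq_char}, the divisor is the push-forward of the reduced level set $\{f=\tau\}$. Hence it has degree at most $e_Y$, and all the coefficients of $H$ have degree at most $e_Y$ in $z$. The leading one is $\theta R_Y$, so Cauchy's bound for the roots of a polynomial gives
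\begin{equation}\label{eq_growth}
    |R_Y(\pi,\pi x)|\,(1+|f(x)|)\lesssim(1+|\pi x|)^{e_Y}\quad\text{for }x\in Y\setminus Z.
\end{equation}
Define $R(\omega,y):=\prod_YR_Y(\pi,\pi y)$, where each $Y$ uses its own $\pi$. Its degree in $y$ is at most $e$.

\emph{The sign.} If $k$ is odd, the first property is trivial. Otherwise $\dim(Z\cap\R^n)\leq m-2$. We claim that the real zero set of $R_Y$ then has codimension at least two in $\R^{mn}\times\R^m$. For the zeros with non-admissible $\pi$ this holds because $R_Y$ has no factor independent of $z$. By \eqref{eq_zeros}, the other zeros are of the form $(\pi,\pi x)$ with $x\in Z$. Those with real $x$ form a set of dimension at most $mn+m-2$. For non-real $x$, the equation $\pi(\operatorname{Im}x)=0$ imposes $m$ independent conditions on $\pi$, which gives dimension at most $2(m-1)+mn-m=mn+m-2$ again. This proves the claim. The complement of the zero set is therefore connected, and after a change of sign $R_Y\geq0$.

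\emph{The other polynomials.} For generic $(\omega,y)$, let $x_1,\dots,x_D$ be the points of all the fibres $\{x\in Y:\pi x=\pi y\}$ taken together. Set
\begin{equation*}
    \ell_j:=\omega_n(y-x_j),\qquad w_j:=\prod_{i\neq j}\ell_i,
\end{equation*}
and
\begin{equation*}
    A:=\kappa R\sum_jw_jf(x_j),\quad B:=\kappa\sum_jw_j,\quad
    C:=\kappa\prod_j\ell_j,\quad V:=\kappa^2\sum_jw_j^2\,(y-x_j),
\end{equation*}
where $\kappa\in\R[\omega]$ is a non-zero polynomial to be chosen. By symmetry these are real rational functions of $(\omega,y)$. For a fixed generic $\omega$, \eqref{eq_proper} and \eqref{eq_growth} bound them on a dense subset of $\C^n$ by constant multiples of the powers of $1+|y|$ with exponents $e+D-1$, $D-1$, $D$ and $2D-1$. So they are polynomials in $y$ of at most these degrees, and their denominators involve only $\omega$. Choose $\kappa$ to clear the denominators.

\emph{Local structure.} Fix a point $y_0\in\R^n$, and then a generic real $\omega^0$. The hyperplanes through $y_0$ have no base point other than $y_0$, and $y_0$ is not a singular point of any $Y$. By Bertini's theorem, the fibres at $(\omega^0,y_0)$ consist of $D$ transversal intersection points, and each $x_j\neq y_0$ is a point at which $f$ is regular. Since $\omega_n$ is not used in any $\pi$, we also have $\ell_j\neq0$ for these points. Together with \eqref{eq_zeros} this gives the second property.

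Now let $y_0=x_0\in X$, and number the points so that $x_1=x_0$. Near $(\omega^0,x_0)$ all the $x_j$ are analytic functions of $(\omega,y)$, and so are the $f(x_j)$ for $j\geq2$. The point $\rho:=x_1$ is real, and it equals $y$ when $y\in X$. Thus $\ell_1$ vanishes for $y\in X$, and so do $C$ and the $w_j$ with $j\geq2$, whereas $w_1\neq0$. This shows that $B\neq0$ and gives the congruence for $V$. It also gives the formula for $\frac A{RB}$, with
\begin{equation*}
    a:=\frac{\kappa w_1}{B},\qquad b:=\frac{\kappa}{B}\sum_{j\geq2}w_jf(x_j).
\end{equation*}

For the component $Y$ through $x_0$, the left side of \eqref{eq_char} is the product of $\tau-\frac{\varphi}{\psi}(x_1)$ and a monic polynomial with analytic coefficients. Coprime regular germs remain coprime as analytic germs. By Gauss's lemma, the least common denominator of the coefficients is therefore $\psi(x_1)$, so $R_Y$ equals $\psi(x_1)$ times a unit. The other factors of $R$ are units by \eqref{eq_zeros}. This gives the formula for $R$.

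Finally, let $\Omega$ be a small ball centred at $\omega^0$, and let $\pi^0$ be the projection for $Y$ given by $\omega^0$. Suppose that $y\notin X$ is close to $x_0$, and that $x\in X$ satisfies $|x-\rho(\omega^0,y)|\leq\eta\dist(y,X)$. Then $|\pi^0(y-x)|\leq\eta\|\pi^0\|\,|y-x|$. So
\begin{equation*}
    \pi:=\pi^0-\frac{\langle y-x,\cdot\,\rangle}{|y-x|^2}\,\pi^0(y-x)
\end{equation*}
is within $\eta\|\pi^0\|$ of $\pi^0$, and $\pi x=\pi y$. If $\eta$ is small, replacing $\pi^0$ by $\pi$ in $\omega^0$ gives $\omega\in\Omega$ with $\rho(\omega,y)=x$.
\end{proof}
\end{prop}

All integrals in $\omega$ are taken over the cube $[-1,1]^{n\times n}$. Set
\begin{equation*}
    G:=\int(B^2+C^2)\,d\omega,\qquad \xi:=\int V\,d\omega.
\end{equation*}
By Proposition \ref{alg_prop}, $G$ is a polynomial of degree at most $2D$ which is positive on $\R^n$, and $\xi$ is a polynomial vector field of degree at most $2D-1$. We regard $\xi$ as a derivation and define the differential operator
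\begin{equation*}
    \Lambda:=G^{-k}\Bigl(G-\frac{\xi}{k}\Bigr)\cdots\Bigl(G-\frac{\xi}{2}\Bigr)\bigl(G-\xi\bigr).
\end{equation*}
For $k=0$ it is the identity. By the next lemma, the $k$-jet of $\Lambda g$ along $X$ depends only on $g\vert_X$.

\begin{lem}\label{lem_euler}
The field $\xi$ vanishes on $X$. For every analytic germ $g$ on $\R^n$ at a point of $X$ we have $\Lambda g-g\in\I$. If $g\in\I$, then $\Lambda g\in\I^{k+1}$.
\begin{proof}
Let $g\in\I$ and $\omega\in\Omega$. Since $g\circ\rho=0$, Taylor's formula gives $\langle y-\rho,\nabla g\rangle\equiv g$ modulo $\I^2$. Hence
\begin{equation*}
    V\equiv0\pmod{\I},\qquad \langle V,\nabla g\rangle\equiv(B^2+C^2)g\pmod{\I^2}.
\end{equation*}
These conditions are polynomial identities in $\omega$, so they hold for every $\omega$. Integrating, we find that $\xi$ vanishes on $X$ and that $\xi g\equiv Gg$ modulo $\I^2$. The first two assertions follow. By the Leibniz rule, $\xi g\equiv jGg$ modulo $\I^{j+1}$ for $g\in\I^j$. So $G-\xi/j$ maps $\I^j$ into $\I^{j+1}$, which gives the last assertion.
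\end{proof}
\end{lem}

We can now write down the extension. Let $s$ be the even one of the numbers $k+1$ and $k+2$, and set
\begin{equation}\label{eq_formula}
    M:=R^{k+1}B^s\,\Lambda\Bigl(\frac{A}{RB}\Bigr),\qquad
    S:=R^{k+1}(B^s+C^s),\qquad
    F:=\frac{\int M\,d\omega}{\int S\,d\omega}.
\end{equation}

\begin{lem}\label{lem_degree}
The function $G^kM$ is a polynomial in $(\omega,y)$. The function $F$ is rational, satisfies \eqref{eq_main}, and equals $f$ on $X\setminus\indet(f)$.
\begin{proof}
Here degrees are taken in $y$. Both $A$ and $RB$ have degree at most $e+D-1$. For any polynomial $P$ we have
\begin{equation*}
    \Bigl(G-\frac\xi j\Bigr)\frac{P}{(RB)^j}=\frac{RB\,(GP-\xi P/j)+P\,\xi(RB)}{(RB)^{j+1}}.
\end{equation*}
By induction, $G^k(RB)^{k+1}\Lambda(\frac A{RB})$ is a polynomial of degree at most $(k+1)(e+D-1)+2kD$. Since $k+1\leq s\leq k+2$, both $G^kM$ and $G^kS$ are polynomials of degree at most $(k+1)e+(3k+2)D$. The same is then true of their integrals, and the quotient of these is $F$.

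We have $S\geq0$. For $y\notin\indet(f)$, Proposition \ref{alg_prop} shows that the polynomial $S(\cdot,y)$ is non-zero. So its integral is positive and $F$ is regular at $y$. If moreover $y\in X$, we apply the proposition with $x_0=y$. By Lemma \ref{lem_euler}, $M(\omega,y)=f(y)S(\omega,y)$ for $\omega\in\Omega$, and hence for all $\omega$. Thus $F(y)=f(y)$. It follows that $F$ cannot be regular at a point of $\indet(f)$.
\end{proof}
\end{lem}

It remains to study $F$ near a point $x_0\in X$. We may assume that $X$ has positive dimension $m=n-c$ at $x_0$, since otherwise $F$ is regular there. Choose analytic coordinates $y=(u,t)\in\R^m\times\R^c$, centred at $x_0$, in which $X=\{t=0\}$. We regard a polynomial $T(u)$ as a function of $(u,t)$, and write $\|T\|$ for the largest absolute value of its coefficients. All the smoothness properties of $F$ come from one estimate:

\begin{prop}\label{main_prop}
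There is a neighbourhood of $x_0$ such that, for all its points $(u,t)$ with $r:=|t|>0$, all polynomials $T(u)$ of degree at most $k$ and all $\alpha$,
\begin{equation*}
    r^{|\alpha|}\,\bigl|\partial^\alpha(F-\Lambda T)(u,t)\bigr|\lesssim\mean_{\BB(u,r)}|f-T|+(1+\|T\|)\,r^{k+1}.
\end{equation*}
The constant may depend on $f$ and $\alpha$, but not on $u$, $t$ or $T$.
\begin{proof}
We use the notation of the third part of Proposition \ref{alg_prop}. For a function $g$ and a number $K$, write $g\prec K$ if $r^{|\alpha|}|\partial^\alpha g(u,t)|\lesssim K$ for every $\alpha$, with constants independent of $u$, $t$, $T$ and $\omega\in\Omega$. Such estimates can be added and multiplied. A fixed element of $\I^j$ is $\prec r^j$. Since $\xi$ vanishes on $X$, $g\prec K$ implies $\xi g\prec K$.

Set $h:=\varphi-\psi T$, so that $f-T=h/\psi$. As $T$ varies, $h$ and $\psi$ stay in a fixed finite-dimensional space of analytic germs, to which we apply Lemma \ref{lem_norms} with $L$ large. Abbreviate
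\begin{equation*}
    \mu:=|\psi|_{u,r},\qquad \nu:=|h|_{u,r},\qquad \zeta:=(1+\|T\|)r^{k+1}.
\end{equation*}
Since $|\rho(\omega,y)-u|\lesssim r$, the lemma and the chain rule give
\begin{equation*}
    \psi\circ\rho\prec\mu,\qquad h\circ\rho\prec\nu.
\end{equation*}

For $\omega\in\Omega$ we have
\begin{equation*}
    \frac A{RB}-T=a\,\frac{h\circ\rho}{\psi\circ\rho}+g,\qquad\text{where } g:=a\cdot(T\circ\rho)+b-T\in\I.
\end{equation*}
The function $g$ is analytic in $(\omega,y)$ and affine in $T$, so $\Lambda g\prec\zeta$ by Lemma \ref{lem_euler}. Also $C^s\Lambda T\prec\zeta$, because $C\in\I$ and $s\geq k+1$. By the Leibniz rule,
\begin{equation*}
    (\psi\circ\rho)^{k+1}\,\Lambda\Bigl(a\,\frac{h\circ\rho}{\psi\circ\rho}\Bigr)
\end{equation*}
is a finite sum of products of a fixed analytic function, one factor of the form $\xi^i(h\circ\rho)$, and $k$ factors of the form $\xi^i(\psi\circ\rho)$, with various $i\geq0$. So it is $\prec\nu\mu^k$. As $R=\varepsilon\cdot(\psi\circ\rho)$, we conclude that
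\begin{equation}\label{eq_upper}
    M-S\,\Lambda T\prec\nu\mu^k+\zeta\mu^{k+1},\qquad S\prec\mu^{k+1}.
\end{equation}

So far $\omega$ has been confined to $\Omega$. But the left sides in \eqref{eq_upper}, and all their derivatives in $(u,t)$, are polynomials in $\omega$ of bounded degree. On such polynomials the maximum norm on $\Omega$ is equivalent to the $L^1$ norm on the cube. Hence \eqref{eq_upper} holds for the integrals as well. Since $S\geq0$, the same equivalence gives
\begin{equation*}
    \int S(\omega,y)\,d\omega\gtrsim\max_{\omega\in\Omega}S(\omega,y)\gtrsim\max_{\omega\in\Omega}|\psi(\rho(\omega,y))|^{k+1}\gtrsim\mu^{k+1}.
\end{equation*}
The last step uses Lemma \ref{lem_norms} and the fact that $\rho(\Omega\times\{y\})$ contains a ball of radius comparable to $r$, at distance $O(r)$ from $u$. It follows that $(\int S\,d\omega)^{-1}\prec\mu^{-k-1}$. As $\Lambda T$ does not depend on $\omega$,
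\begin{equation*}
    F-\Lambda T=\frac{\int(M-S\,\Lambda T)\,d\omega}{\int S\,d\omega}\prec\frac\nu\mu+\zeta.
\end{equation*}
Finally, Lemma \ref{lem_norms} gives
\begin{equation*}
    \nu\lesssim\mean_{\BB(u,r)}|\psi\,(f-T)|\lesssim\mu\mean_{\BB(u,r)}|f-T|.\qedhere
\end{equation*}
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{local_thm}]
Take $F$ from \eqref{eq_formula}. By Lemma \ref{lem_degree}, only the two equivalences are left to prove. The ``only if'' part of the first is clear. That of the second is the classical trace theorem: for $1<p<\infty$ and $jp>c$, traces of $W^{j,p}(\R^n)$ on $\R^{n-c}$ lie in $B^{j-c/p}_{p,p}$ (\cite[Chapter VII]{JW}).

Suppose that $f$ is of class $\CC^j$ near $x_0$, where $j\leq k$. Let $T_u$ be its Taylor polynomial of degree $j$ at $u$. The mean of $|f-T_u|$ over $\BB(u,r)$ is $o(r^j)$, uniformly in $u$. By Proposition \ref{main_prop}, for $|\alpha|\leq j$,
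\begin{equation*}
    \partial^\alpha F(u,t)-(\partial^\alpha\Lambda T_u)(u,t)\longrightarrow0\quad\text{uniformly as }t\to0.
\end{equation*}
The subtracted term is continuous in $(u,t)$, because the coefficients of $T_u$ are continuous in $u$. So the derivatives of $F$ up to order $j$ extend continuously across $X$. By the mean value theorem on lines transversal to $X$, the extended function is of class $\CC^j$.

If $f$ is of class $\CC^{j,\gamma}$, the mean above is $O(r^{j+\gamma})$. The proposition then gives $|\partial^\alpha F|\lesssim|t|^{\gamma-1}$ for $|\alpha|=j+1$. Given points $(u,t)$ and $(u',t')$ at distance $\delta$, choose $t''$ with $|t''|\geq\delta$ and $|t''-t|\leq\delta$. Join the points by the broken line through $(u,t'')$ and $(u',t'')$. The integral of $|t|^{\gamma-1}$ along it is $O(\delta^\gamma)$, so $F$ is of class $\CC^{j,\gamma}$.

Now suppose that $f\in B^\sigma_{p,p}$ near $x_0$, where $\sigma=j-c/p\in(0,j)$ and $j\leq k+1$. Set
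\begin{equation*}
    E(u,r):=\min_{\deg T<j}\ \mean_{\BB(u,r)}|f-T|,
\end{equation*}
and let $T_{u,r}$ attain the minimum. By the description of Besov spaces through local polynomial approximation (\cite[Theorem 3.5.1]{Tri}), for small $r_0$ we have
\begin{equation*}
    \int_{|u|<r_0}\int_0^{r_0}\bigl(r^{-\sigma}E(u,r)\bigr)^p\,\frac{dr}{r}\,du<\infty.
\end{equation*}
Set $\Phi(u,t):=|t|^{-j}E(u,|t|)$ for $|u|,|t|<r_0$, and $\Phi:=0$ elsewhere. In polar coordinates, the above says exactly that $\Phi\in L^p(\R^n)$.

The mean of $|T_{u,r}-T_{u,2r}|$ over $\BB(u,r)$ is $\lesssim E(u,2r)$, so
\begin{equation*}
    \|T_{u,r}-T_{u,2r}\|\lesssim r^{1-j}E(u,2r).
\end{equation*}
Moreover, $\|T_{u,r}\|$ is bounded for $r_0/2\leq r<r_0$. We sum over the radii $2^i|t|$ to bound $\|T_{u,|t|}\|$, and apply Proposition \ref{main_prop} with $T=T_{u,|t|}$. Since $|\partial^\alpha\Lambda T|\lesssim\|T\|$, we obtain
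\begin{equation*}
    |\partial^\alpha F(u,t)|\lesssim1+\sum_{i\geq0}\Phi(u,2^it)\quad\text{for }|\alpha|\leq j.
\end{equation*}
The $i$-th summand has $L^p$ norm $2^{-ic/p}\|\Phi\|_p$, so these derivatives lie in $L^p$ near $x_0$. They are also the distributional derivatives of $F$. Indeed, $F$ is smooth outside $\indet(f)$, which has codimension at least two in $\R^n$ and is therefore missed by almost every line parallel to a coordinate axis. Hence $F\in W^{j,p}$ near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Locally write $f=\varphi/\psi$ with coprime $\varphi$ and $\psi$. Since $f$ is continuous, $\varphi$ vanishes at every real zero of $\psi$. So $\indet(f)$ has codimension at least two in each component, and Theorem \ref{local_thm} applies. The resulting function $F$ satisfies \eqref{eq_main} and extends to a $\CC^k$ function on $\R^n$. It agrees with $f$ on a dense subset of $X$, and hence on all of $X$.
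\end{proof}

\begin{proof}[Proof of Theorem \ref{lower_thm}]
Suppose that a continuous rational function $F=P/Q$ takes non-zero values of alternating signs at $N+1$ consecutive points of a line. We claim that $\deg F\geq N$. Moving the line slightly, we may assume that $Q$ does not vanish identically on it. The restriction of $P=FQ$ to the line is then a non-zero polynomial with at least $N$ roots, which proves the claim.

For the first part, let $X:=\R\times\{0,1,\dots,D-1\}\subset\R^2$. Set $f(x,0):=\prod_{i=1}^e(x-i)$ and $f(x,i):=(-1)^i$ for $i\geq1$. Then $\deg X=D$ and $\deg f=e$. For small $\delta>0$, a given continuous extension of $f$ has alternating signs at the $e+D$ points of the line $y=\delta x$ with
\begin{equation*}
    x=\tfrac12,\ \tfrac32,\ \dots,\ e+\tfrac12,\ \tfrac1\delta,\ \tfrac2\delta,\ \dots,\ \tfrac{D-1}\delta.
\end{equation*}
If it is rational, its degree is therefore at least $e+D-1$.

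For the second part, let $\mathsf T_i$ be the Chebyshev polynomial of degree $i$. The graph $X:=\{z=\mathsf T_{D-1}(x)\,y\}\subset\R^3$ is an irreducible non-singular surface of degree $D$. The function $f:=\mathsf T_d(z/y)$ is a quotient of two polynomials of degree $d$, and on $X$ it equals the regular function $\mathsf T_{(D-1)d}(x)$. It changes sign $(D-1)d$ times along the $x$-axis, which lies in $X$. By the claim, every continuous rational extension has degree at least $(D-1)d$.
\end{proof}

\end{document}
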